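\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\bR {\mathbb{R}}
\def\bZ {\mathbb{Z}}
\def\grad {{\nabla}}

\title[A barrier proof of the Calabi--Yau conjecture in $\bR^4$]{A Barrier Proof of the Calabi--Yau Conjecture for Minimal Hypersurfaces in $\bR^4$ with Bounded Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Aryan, McWeeney and Tinaglia proved that a connected, complete, embedded minimal hypersurface in $\bR^4$ is proper if its second fundamental form is bounded and its second Betti number mod $2$ is finite. We give a short proof of their theorem. In place of integral and capacity estimates, we apply the maximum principle to one explicit function, built from finitely many Newtonian potentials.
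\end{abstract}
\maketitle

\section{Introduction}
The Calabi--Yau problem asks how far a complete minimal hypersurface can be confined in Euclidean space. It began with the following conjecture of Calabi \cite{Ca}.
\begin{con}\label{con:1}
For $n\geq2$, no bounded subset of $\bR^{n+1}$ contains a complete minimal hypersurface.
\end{con}
Nadirashvili \cite{Na} disproved this for immersed surfaces in $\bR^3$. Embedded surfaces often satisfy the stronger conclusion of properness. This was shown by Colding and Minicozzi \cite{CM08} for finite topology, and by Rosenberg \cite{Ro} for bounded curvature.

For $n\geq3$, Aryan and McWeeney \cite{AM26a} constructed complete embedded examples which are not proper. These have unbounded curvature and infinite topology. In the positive direction, Aryan, McWeeney and Tinaglia \cite{AMT} obtained the following theorem, of which we give a simpler proof.
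\begin{mainthm}\label{thm:main}
A connected, complete, embedded minimal hypersurface $\Sigma^3\subset\bR^4$ with
\[
\sup_\Sigma|A_\Sigma|<\infty
\qquad\text{and}\qquad
b_2:=\dim_{\bZ_2}H_2(\Sigma;\bZ_2)<\infty
\]
is proper.
\end{mainthm}
Here ``embedded'' means injectively immersed, and $\Sigma$ carries its intrinsic topology.

The proof in \cite{AMT} studies the sheets of $\Sigma$ near a limit hyperplane. It shows that they are graphs by means of an injectivity lemma of Meeks and Rosenberg \cite[Lemma~1.4]{MR} and an analysis of their boundaries. It then finds a sheet with noncompact level sets at two different heights and proves that a weighted tilt integral, modeled on \cite{CM26}, is finite on that sheet. The contradiction comes from a logarithmic capacity estimate on spheres proved in \cite{AM26b}.

We study the same sheets, but use only one level set, and we need neither the tilt integral nor the capacity estimate. Both are replaced by the barrier argument of Lemma~\ref{lem:barrier}, which is the main new step. The graph property follows from a parity argument. Apart from textbook material, the only result we quote is the stable Bernstein theorem of Chodosh and Li, on which \cite{AMT} also depends.
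\begin{thm}[\cite{CL}]\label{thm:CL}
A complete, connected, two-sided, stable minimal immersion $L^3\to\bR^4$ is an isometry onto a hyperplane.
\end{thm}

\subsection{Proof Sketch}
If $\Sigma$ is not proper, then in suitable coordinates it lies in $\{x_4>0\}$ and accumulates on $\{x_4=0\}$. Let $h=x_4|_\Sigma$. After a dilation, each component $V$ of $\{h<1\}$ is a Lipschitz graph, because it is transverse to vertical lines and closed in a simply connected slab.

Suppose that $\partial V$ has a noncompact component. Its projection to $\bR^3$ contains a point $y_k$ with $|y_k|=k$ for every integer $k\geq m$, for some $m$. Consider
\[
(1-h)^2+\frac1{3\log N}\sum_{k=m}^N\frac1{|y-y_k|},
\qquad y=(x_1,x_2,x_3).
\]
For large $N$ this function is subharmonic on $V\cap\{h<\frac12\}$, and it is at most $1$ on the boundary and at infinity. At $y=0$ the second term tends to $\frac13$ as $N\to\infty$. Since the origin of $\bR^3$ is arbitrary, the maximum principle gives $h>\frac16$ on $V$.

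Every sheet that descends to height $\frac16$ therefore has a compact boundary component, and there are at most $b_2$ of those. Finitely many graphs of positive continuous functions on $\bR^3$ cannot accumulate on $\{x_4=0\}$.

\subsection{Acknowledgments}
The plan of counting sheets by their compact boundary components is due to \cite{AMT}. Lemma~\ref{lem:compact}, the gradient estimate for $h$, and essentially the statement of Lemma~\ref{lem:graph} are from \cite{AMT,AM26b}. Lemma~\ref{lem:plane} is the usual limit leaf argument; see \cite[Lemma~1.1]{MR} and \cite[Lemma~2.11]{AM26a}. We include proofs of all of these. The parity argument is the one used by Samelson \cite{Sa} to orient hypersurfaces.

The barrier has two antecedents. Collin, Kusner, Meeks and Rosenberg \cite{CKMR} used a quadratic function of the height to absorb the Laplacian of a horizontal potential: the function $\log\sqrt{x_1^2+x_2^2}-x_3^2$ is superharmonic on minimal surfaces in $\bR^3$ outside a cylinder. Placing one pole on each sphere is the classical way to see, through Wiener's test, that an infinite connected subset of $\bZ^3$ is recurrent; compare \cite{IM}.

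\section{Proof of Theorem~\ref{thm:main}}
Call $z\in\bR^4$ a \emph{limit point} if it is the limit of a sequence in $\Sigma$ that leaves every compact subset of $\Sigma$. For a compact set $K\subset\bR^4$ containing no limit point, $\Sigma\cap K$ is compact in $\Sigma$. We therefore have to show that there are no limit points.

\begin{lem}\label{lem:plane}
Every limit point $z$ lies on a hyperplane $P$ such that $P$ is contained in the closure of $\Sigma$ in $\bR^4$ and $\Sigma$ lies strictly on one side of $P$.
\end{lem}

\begin{proof}
Let $p_j\to z$ be a sequence that diverges in $\Sigma$. The curvature bound and elliptic estimates show that $\Sigma$ is locally a graph over a ball of fixed size in each tangent plane, with uniform bounds on all derivatives. By pointed smooth compactness, a subsequence of $(\Sigma,p_j)$ converges to a complete connected minimal immersion $X:L\to\bR^4$ with a base point $o$, where $X(o)=z$. Replace $L$ by its universal cover and choose a unit normal $\nu$. The convergence provides functions $f_j$, tending to $0$ smoothly on compact subsets of $L$, with the following property. For each closed ball $B\subset L$ about $o$ and all large $j$, the map $X+f_j\nu$ sends $B$ smoothly onto a subset $G_j\subset\Sigma$ containing $p_j$. For fixed $B$, the sets $G_j$ have uniformly bounded diameter in $\Sigma$.

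Passing to a further subsequence, assume that $d_\Sigma(p_j,p_{j+1})\to\infty$. Then $G_j$ and $G_{j+1}$ are disjoint for large $j$. Since $\Sigma$ is embedded, $w_j=f_{j+1}-f_j$ has no zero in $B$. Subtracting the two minimal surface equations gives a linear elliptic equation for $w_j$, whose coefficients converge smoothly to those of $\Delta_L+|A_L|^2$. By the Harnack inequality and Schauder estimates, a subsequence of $w_j/w_j(o)$ converges to a positive solution of $\Delta_Lw+|A_L|^2w=0$ on $L$. Hence $L$ is stable, and Theorem~\ref{thm:CL} identifies it with a hyperplane $P$ through $z$. This hyperplane is in the closure of $\Sigma$ because $f_j\to0$.

Suppose that a path $\gamma$ in $\Sigma$ joins points on opposite sides of $P$. Take $B\subset P$ large enough to contain the orthogonal projection of $\gamma$. For large $j$, the endpoints of $\gamma$ are on opposite sides of the graph $G_j$, so $\gamma$ meets $G_j$. By embeddedness, $d_\Sigma(p_j,\gamma)$ is then bounded, which is false. Thus $\Sigma$ lies in a closed half-space bounded by $P$. If it touched $P$, the strong maximum principle and completeness would give $\Sigma=P$, and a hyperplane has no limit points.
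\end{proof}

Assume from now on that $\Sigma$ has a limit point. Choose coordinates in which the hyperplane of Lemma~\ref{lem:plane} is $\{x_4=0\}$ and $\Sigma\subset\{x_4>0\}$, and write
\[
h=x_4|_\Sigma,
\qquad
\pi(x_1,x_2,x_3,x_4)=(x_1,x_2,x_3).
\]
The function $h$ is positive and harmonic, and $\inf h=0$. If $z$ is a limit point with $z_4>0$, its hyperplane is contained in $\{x_4\geq0\}$, so it is horizontal, and $\Sigma$ lies below it because $\inf h=0$. Hence there are no limit points in $\{0<x_4<\sup h\}$.

By Sard's theorem, $h$ has a regular value $\tau\in(0,\sup h)$ with $\tau\sup|A_\Sigma|\leq\frac1{10}$. After dilating by $1/\tau$, we have
\begin{gather}
|A_\Sigma|\leq\tfrac1{10},
\qquad
\sup h>1,
\qquad
1\text{ is a regular value of }h,
\label{eq:normal}\\
\Sigma\cap K\text{ is compact in $\Sigma$ for every compact }K\subset\{0<x_4\leq1\}.
\label{eq:proper}
\end{gather}
A \emph{sheet} is a connected component $V$ of $\{h<1\}$, and $\partial V$ denotes its boundary in $\Sigma$. Since $1$ is a regular value, $\partial V$ is a union of components of $\{h=1\}$, and different sheets have disjoint boundaries. Also $\partial V\neq\emptyset$, because $\Sigma$ is connected and $\sup h>1$.

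\begin{lem}\label{lem:compact}
At most $b_2$ components of $\{h=1\}$ are compact.
\end{lem}

\begin{proof}
Otherwise some nonempty finite union $C$ of compact components is zero in $H_2(\Sigma;\bZ_2)$. In a triangulation of $\Sigma$ with $C$ as a subcomplex, $C$ bounds a finite mod $2$ chain. The support of this chain is a compact set $\Omega$ with nonempty interior and with boundary $C$. The maximum principle gives $h\equiv1$ on $\Omega$, which is impossible for a regular value.
\end{proof}

\begin{lem}\label{lem:graph}
For each sheet $V$ there is a $\frac12$-Lipschitz function $u:\bR^3\to(0,1]$ such that
\[
V=\{(y,u(y)):u(y)<1\}.
\]
\end{lem}

\begin{proof}
A unit-speed geodesic of $\Sigma$ has acceleration at most $\frac1{10}$ in $\bR^4$. Following the geodesic with initial unit vector $v\in T_p\Sigma$, we obtain
\[
0<h(p)+s\,dh(v)+\tfrac1{20}s^2
\qquad\text{for all }s\in\bR.
\]
The discriminant is negative, so $|\grad_\Sigma h|^2\leq h/5$. For every vector $v$ tangent to $V$ this gives $5\,dh(v)^2\leq|v|^2=|d\pi(v)|^2+dh(v)^2$, that is,
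\begin{equation}\label{eq:slope}
|dh(v)|\leq\tfrac12|d\pi(v)|.
\end{equation}
In particular $V$ is transverse to vertical lines. By \eqref{eq:proper}, it is a closed submanifold of the open slab $\{0<x_4<1\}$.

Suppose that a vertical line meets $V$ more than once. Choose consecutive intersection points $p$ and $q$, with $p$ below $q$, and a path $\gamma$ in $V$ from $q$ to $p$. Near each point of $\gamma$ the hypersurface $V$ is a single graph, so for small $\varepsilon>0$ the path $\gamma+\varepsilon e_4$ stays in the slab and misses $V$. Close it up with the vertical segment from $p+\varepsilon e_4$ to $q+\varepsilon e_4$. The resulting loop meets $V$ only at $q$, and does so transversally. But every loop in the slab is contractible, so its mod $2$ intersection number with $V$ is zero. This contradiction shows that $V$ is the graph of a smooth function $u$ on the open set $D=\pi(V)$, and $|Du|\leq\frac12$ by \eqref{eq:slope}.

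Set $u=1$ outside $D$. It remains to check that
\[
u(z)\leq u(y)+\tfrac12|y-z|
\qquad\text{for all }y,z\in\bR^3.
\]
This is clear if $y\notin D$ or if the segment $[y,z]$ lies in $D$. In the remaining case, let $\xi$ be the first point of the segment outside $D$. The graph of $u$ over $[y,\xi)$ has finite length, so by completeness it ends at a point of $\Sigma$. That point is in $\partial V$ and therefore has height $1$. Hence $u(z)\leq1\leq u(y)+\frac12|y-\xi|$.
\end{proof}

\begin{lem}\label{lem:barrier}
If the boundary of a sheet $V$ has a noncompact component, then $h>\frac16$ on $V$.
\end{lem}

\begin{proof}
Let $u$ be as in Lemma~\ref{lem:graph}, and suppose that $u\leq\frac16$ at some point. After a horizontal translation, $u(0)\leq\frac16$. Let $S$ be a noncompact component of $\partial V$. By continuity $u=1$ on $\pi(S)$, and by \eqref{eq:proper} the connected set $\pi(S)$ is unbounded. So there are an integer $m\geq1$ and points $y_k\in\bR^3$ with
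\[
|y_k|=k,
\qquad
u(y_k)=1
\qquad\text{for all integers }k\geq m.
\]
For $N>m$ define
\[
\phi_N(y)=\frac1{3\log N}\sum_{k=m}^N\frac1{|y-y_k|}.
\]
This function is harmonic away from its poles and tends to $0$ at infinity. Moreover,
\begin{equation}\label{eq:origin}
\phi_N(0)=\frac1{3\log N}\sum_{k=m}^N\frac1k\longrightarrow\frac13
\qquad\text{as }N\to\infty.
\end{equation}

We first estimate $\phi_N$ at a point $y$ with $u(y)\leq\frac12$. The Lipschitz bound and the triangle inequality give
\[
|y-y_k|\geq\max\bigl\{1,\bigl|k-|y|\bigr|\bigr\}.
\]
For each integer $i\geq0$, at most two integers $k$ satisfy $i\leq\bigl|k-|y|\bigr|<i+1$. As the sums below have at most $N$ terms,
\[
\sum_{k=m}^N\frac1{|y-y_k|}\leq2+2\sum_{i=1}^N\frac1i\leq4+2\log N,
\qquad
\sum_{k=m}^N\frac1{|y-y_k|^3}\leq2+2\sum_{i=1}^\infty\frac1{i^3}<5.
\]
The largest eigenvalue of the Hessian of $|y|^{-1}$ is $2|y|^{-3}$. Hence, once $\log N\geq16$,
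\begin{equation}\label{eq:phi}
\phi_N\leq\tfrac34
\quad\text{and}\quad
D^2\phi_N\leq I
\qquad\text{on }\{u\leq\tfrac12\}.
\end{equation}

Now consider
\[
F=(1-h)^2+\phi_N\circ\pi
\qquad\text{on }V\cap\{h\leq\tfrac12\}.
\]
On a minimal hypersurface, the Laplacian of an ambient function is the trace of its Hessian over the tangent space. A unit normal $\nu$ of $\Sigma$ satisfies $|\pi(\nu)|=|\grad_\Sigma h|$. Thus $\Delta_{\bR^3}\phi_N=0$ and \eqref{eq:phi} give
\[
\Delta_\Sigma F
=2|\grad_\Sigma h|^2-D^2\phi_N\bigl(\pi(\nu),\pi(\nu)\bigr)
\geq|\grad_\Sigma h|^2\geq0.
\]
Apply the maximum principle on the graph of $u$ over $\{u\leq\frac12\}\cap\{|y|\leq R\}$, which is a compact subset of $V$. Where $u=\frac12$ we have $F\leq\frac14+\frac34=1$, and where $|y|=R$ we have $F\leq1+\max_{|y|=R}\phi_N$. Letting $R\to\infty$ with $N$ fixed, we conclude that $F\leq1$. In particular,
\[
\tfrac{25}{36}+\phi_N(0)\leq(1-u(0))^2+\phi_N(0)\leq1.
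\]
This contradicts \eqref{eq:origin} for large $N$, since $\frac{25}{36}+\frac13>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:barrier}, every sheet that meets $\{h\leq\frac16\}$ has only compact boundary components. Sheets have nonempty and pairwise disjoint boundaries, so by Lemma~\ref{lem:compact} there are at most $b_2$ such sheets. By Lemma~\ref{lem:graph}, each of them lies in the graph of a positive continuous function on $\bR^3$, which is a closed subset of $\bR^4$ disjoint from $\{x_4=0\}$. The rest of $\Sigma$ lies in $\{x_4>\frac16\}$. Hence the closure of $\Sigma$ misses $\{x_4=0\}$, contrary to the choice of this hyperplane. So $\Sigma$ has no limit point and is proper.
\end{proof}

\begin{rem}
The same count gives the half-space theorem \cite[Theorem~1]{AM26b}: if $\Sigma$ is as in Theorem~\ref{thm:main}, lies in a half-space, and has $b_2=0$, then it is a hyperplane. If it were not, we could arrange that $h>0$ and $\inf h=0$, and dilate to obtain \eqref{eq:normal}, while \eqref{eq:proper} holds by Theorem~\ref{thm:main}. Lemmas~\ref{lem:compact}--\ref{lem:barrier} would then apply and show that no sheet meets $\{h\leq\frac16\}$, contradicting $\inf h=0$.
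\end{rem}

\begin{thebibliography}{CKMR04}

\bibitem[AM26a]{AM26a}
S.~Aryan and A.~D. McWeeney, \emph{On the Calabi--Yau conjectures for minimal hypersurfaces in higher dimensions}, arXiv:2602.16048 (2026).

\bibitem[AM26b]{AM26b}
S.~Aryan and A.~D. McWeeney, \emph{Topological half-space theorems for minimal hypersurfaces in $\bR^4$}, arXiv:2607.05755 (2026).

\bibitem[AMT26]{AMT}
S.~Aryan, A.~D. McWeeney, and G.~Tinaglia, \emph{Calabi--Yau conjecture for minimal hypersurfaces in $\bR^4$ with bounded geometry}, arXiv:2608.04364 (2026).

\bibitem[Cal66]{Ca}
E.~Calabi, \emph{Problems in differential geometry}, Proceedings of the United States--Japan Seminar in Differential Geometry (Kyoto, 1965), Nippon Hyoronsha, Tokyo, 1966, p.~170.

\bibitem[CKMR04]{CKMR}
P.~Collin, R.~Kusner, W.~H. Meeks III, and H.~Rosenberg, \emph{The topology, geometry and conformal structure of properly embedded minimal surfaces}, J. Differential Geom. \textbf{67} (2004), 377--393.

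\bibitem[CL24]{CL}
O.~Chodosh and C.~Li, \emph{Stable minimal hypersurfaces in $\mathbf{R}^4$}, Acta Math. \textbf{233} (2024), 1--31.

\bibitem[CM08]{CM08}
T.~H. Colding and W.~P. Minicozzi II, \emph{The Calabi--Yau conjectures for embedded surfaces}, Ann. of Math. (2) \textbf{167} (2008), 211--243.

\bibitem[CM26]{CM26}
T.~H. Colding and W.~P. Minicozzi II, \emph{Minimal submanifolds confined in space}, arXiv:2605.15031 (2026).

\bibitem[IM60]{IM}
K.~It\^o and H.~P. McKean, Jr., \emph{Potentials and the random walk}, Illinois J. Math. \textbf{4} (1960), 119--132.

\bibitem[MR05]{MR}
W.~H. Meeks III and H.~Rosenberg, \emph{The uniqueness of the helicoid}, Ann. of Math. (2) \textbf{161} (2005), 727--758.

\bibitem[Nad96]{Na}
N.~Nadirashvili, \emph{Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces}, Invent. Math. \textbf{126} (1996), 457--465.

\bibitem[Ros01]{Ro}
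H.~Rosenberg, \emph{Intersection of minimal surfaces of bounded curvature}, Bull. Sci. Math. \textbf{125} (2001), 161--168.

\bibitem[Sam69]{Sa}
H.~Samelson, \emph{Orientability of hypersurfaces in $R^n$}, Proc. Amer. Math. Soc. \textbf{22} (1969), 301--302.

\end{thebibliography}
\end{document}
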